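\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\SA}{\mathscr{A}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SJ}{\mathscr{J}}
\newcommand{\SK}{\mathscr{K}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SY}{\mathscr{Y}}
\newcommand{\SZ}{\mathscr{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\WY}{\widetilde{Y}}
\newcommand{\WX}{\widetilde{X}}
\newcommand{\WL}{\widetilde{L}}
\newcommand{\wphi}{\widetilde{\varphi}}
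\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{A direct smoothing of $K3$ carpets on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallego, Gonz\'alez and Purnaprajna proved that every projective $K3$ carpet
on an Enriques surface $Y$ is a flat limit of smooth $K3$ surfaces, whose
embeddings degenerate to the \'etale double cover of $Y$. We give a short
proof that deforms the carpet instead of the cover. One cohomological
vanishing shows both that the Hilbert point of the carpet is smooth and that
the carpet is the double fiber $2Y$ of a one--parameter family. A square root
of the parameter then produces the $K3$ surfaces and their morphisms to
projective space.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the link between two objects of degree $2$ over an
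Enriques surface $Y\subset\PP^N$. One is the \'etale $K3$ cover
$\pi\colon X\to Y$, which gives a morphism $\varphi\colon X\to\PP^N$. The other
is a \emph{$K3$ carpet} $\WY\subset\PP^N$, that is, a double structure on $Y$
with trivial dualizing sheaf. Following work on canonical ribbons~\cite{Fong}
and on carpets over scrolls~\cite{GP}, Gallego, Gonz\'alez and Purnaprajna
proved that $\varphi$ deforms to a family of embeddings whose images have $\WY$
as their flat limit. In particular, every projective $K3$ carpet on $Y$ is
smoothable (see~\cite[Theorems 3.5 and 3.6]{GGP08}). Our purpose is to give a
simpler proof of this result.

\medskip

The earlier proofs known to us have four stages. One realizes $\WY$ inside the
image of a first--order deformation of $\varphi$, by the theory of
Gonz\'alez~\cite[Theorems 3.8 and 3.9]{Gon}. One extends this deformation over
a curve. One shows that the general morphism of the family is an embedding.
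Lastly, one identifies the flat limit of the images with $\WY$.
In~\cite{GGP08} the third stage uses Saint-Donat's very ampleness criteria and
a general projection. The same authors later merged the last two stages into
a comparison of Hilbert polynomials~\cite[Proposition 1.4]{GGP13}, which still
rests on~\cite{Gon}. Mukherjee and Raychaudhury~\cite{MR} carried that argument
over to Enriques manifolds.

\medskip

Here we start from the carpet. Locally $\WY$ is defined by $x^2=0$ in a smooth
threefold, and we deform it globally so that this equation becomes $x^2=as$,
where $s$ is the parameter and $a$ is a unit. Adjoining $\sqrt{s}/x$ gives an
\'etale double cover of the total space, whose fiber over $\sqrt s=0$ is $X$.
The flat limit is $\WY$, and the other fibers are embedded, by construction.
Thus the first, third and fourth stages disappear. The deformation exists
because of the vanishing of a single cohomology group, the same one that makes
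a smooth embedded $K3$ surface unobstructed. This vanishing also gives the
smoothness of the Hilbert point of $\WY$, which in~\cite[Theorem 4.3]{GGP08} is
deduced from the smoothing theorem by a further computation. The bound on $N$
assumed in~\cite{GGP08} is needed only to make the general fiber
non--degenerate.

\medskip

Several ingredients have precedents. Ciliberto, Lopez and
Miranda~\cite[Section 1]{CLM} smooth unions of scrolls to $K3$ surfaces by
proving that the Hilbert point is unobstructed and lifting a section of the
sheaf $T^1$, and we follow that plan. For a ribbon with conormal bundle $\SE$
the sheaf $T^1$ is $\SE^{-2}$, which appears as a quotient of the normal bundle
in~\cite[Lemma 4.2]{GGP08}. The recovery of a double cover from a smoothing of
a ribbon is known for curves (see~\cite{Fong} and~\cite[Section 3.6]{PR}), and
Enriques surfaces are known to occur as double fibers of $K3$ fibrations
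(see~\cite[Proposition 8.1]{BN}). Our contribution is the observation that,
for a $K3$ carpet on an Enriques surface, the conormal sequence and Serre
duality provide the unobstructedness and the lifting together.

\medskip

Section~\ref{conormal} describes the conormal sequence of a carpet, and
Section~\ref{hilbert.section} proves the vanishing (see
Theorem~\ref{hilbert}). The main result is proved in Section~\ref{smoothing}
(see Theorem~\ref{main} and Corollary~\ref{abstract.smoothing}).
Section~\ref{morphisms} is a complement that the main proof does not use. It
recovers the fact that \emph{every} first--order deformation of $\varphi$
extends to a family of embeddings~\cite[Theorem 3.2]{GGP08}.

\medskip
\noindent
{\bf Convention.} The ground field is $\CC$, and points are closed points.
We denote by $Y\subset\PP^N$ a smooth Enriques surface of sectional genus $g$,
hence of degree $2g-2$, by $\pi\colon X\to Y$ its $K3$ universal cover, and by
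$\varphi\colon X\to\PP^N$ the induced morphism. We use freely that
$\omega_Y^2\simeq\SO_Y$, that $H^0(\omega_Y)=H^1(\omega_Y)=0$ and that
$\pi_*\SO_X=\SO_Y\oplus\omega_Y$. Base curves are irreducible, and to
\emph{shrink} a pointed curve is to replace it by an affine neighborhood of the
marked point.

\section{$K3$ carpets. The conormal sequence}\label{conormal}

The conormal sequence of a carpet is not exact on the left. In this section we
compute its kernel, which will supply the direction in which to deform. We
begin with the definition used in~\cite{GGP08}.

\begin{definition}
A \emph{carpet} on $Y$ is a scheme $\WY$ with $\WY_{\mathrm{red}}=Y$ such that
the ideal $\SE$ of $Y$ in $\WY$ has square zero and is invertible as an
$\SO_Y$--module. It is a \emph{$K3$ carpet} if
$\omega_{\WY}\simeq\SO_{\WY}$.
\end{definition}

Let $\WY\subset\PP^N$ be a carpet on $Y$. Let $\SI$ and $\SJ$ be the ideals of
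$Y$ and $\WY$ in $\PP^N$, so that $\SI^2\subset\SJ$ and $\SE=\SI/\SJ$. Then
$\SJ/\SI^2$ is a subbundle of corank $1$ of $\SI/\SI^2$. Hence at each
$p\in Y$ there is a regular system of parameters $u,v,x,y_1,\dots,y_{N-3}$ of
$\SO_{\PP^N,p}$ with
\begin{equation}\label{coordinates}
\SI_p=(x,y_1,\dots,y_{N-3}),\qquad \SJ_p=(x^2,y_1,\dots,y_{N-3}).
\end{equation}
In particular $\WY$ is a local complete intersection, $\SJ/\SJ^2$ is locally
free over $\SO_{\WY}$ with basis $x^2,y_1,\dots,y_{N-3}$, and $\SE$ is its own
annihilator in $\SO_{\WY}$.

\begin{lemma}\label{local}
Let $\WY\subset\PP^N$ be a $K3$ carpet on $Y$. Then
\begin{enumerate}
\item $\SE\simeq\omega_Y$;
\item the kernel of $d\colon\SJ/\SJ^2\to\Omega_{\PP^N}|_{\WY}$ is locally
generated by $x^3$, and is isomorphic to $\SE^{\otimes3}\simeq\SE$; and
\item $H^0(\Omega_{\WY})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\SF$ be coherent on $Y$. Since $\SE$ is its own annihilator,
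$\Hom(\SF,\SE)=\Hom(\SF,\SO_{\WY})\simeq H^2(\SF)^*$, functorially in $\SF$. So
$\SE$ is a dualizing sheaf for $Y$.

(2) We have $d(fx^2+\sum f_iy_i)=2fx\,dx+\sum f_i\,dy_i$ for
$f,f_i\in\SO_{\WY,p}$. This vanishes exactly when $f\in(x)$ and all $f_i=0$, so
the kernel is free over $\SO_{Y,p}$ with basis $x^3$. Multiplication defines a
map $(\SI/\SJ)^{\otimes3}\to\SJ/\SJ^2$, because $\SI^3\subset\SJ$ and
$\SI^2\SJ\subset\SJ^2$. It sends $x^{\otimes3}$ to $x^3$, so it is an
isomorphism onto the kernel. By (1), $\SE^{\otimes2}$ is trivial.

(3) By the same formula,
$\Omega_{\WY,p}=\SO_{\WY,p}\,du\oplus\SO_{\WY,p}\,dv\oplus\SO_{Y,p}\,dx$.
Hence there are exact sequences
\begin{equation*}
0\to\SE\otimes\Omega_Y\to\Omega_{\WY}\to\Omega_{\WY}|_Y\to0,
\qquad
0\to\SE\xrightarrow{d}\Omega_{\WY}|_Y\to\Omega_Y\to0.
\end{equation*}
Now $H^0(\SE)=0$ and
$H^0(\Omega_Y)\oplus H^0(\SE\otimes\Omega_Y)\simeq H^0(\pi^*\Omega_Y)
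=H^0(\Omega_X)=0$.
\end{proof}

\section{The Hilbert point and a smoothing direction}\label{hilbert.section}

In this section we show that a $K3$ carpet is unobstructed and we choose a
tangent vector at its Hilbert point. First we state the two general theorems
that we need.

\begin{remark}\label{standard}
Let $W\subset\PP^N$ be a local complete intersection of pure dimension $2$,
with ideal $\SJ$ and normal bundle $\SN_W$.
\begin{enumerate}
\item If $\omega_W\simeq\SO_W$, then $\Ext^1_W(\SF,\SO_W)\simeq H^1(\SF)^*$ for
every coherent sheaf $\SF$ on $W$ (Serre duality, \cite[III.7.6]{Har77}).
\item The tangent space to the Hilbert scheme at $[W]$ is
$\Hom(\SJ/\SJ^2,\SO_W)$. The first--order deformation attached to $\nu$ is cut
out by the functions $f-\epsilon a$ with $f\in\SJ$ and $a|_W=\nu(f)$. If
$H^1(\SN_W)=0$, then $[W]$ is a smooth point
(see~\cite[Theorem 1.1 and Section 2]{Har10}).
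\end{enumerate}
If $[W]$ is a smooth point, we may pull back the line $s\mapsto s\nu$ by
\'etale coordinates centered at $[W]$. We get a smooth pointed affine curve
$(S,0)$, a function $s$ on $S$ whose only zero is a simple zero at $0$, and a
closed subscheme of $\PP^N_S$, flat over $S$, which induces $\nu$ modulo $s^2$.
\end{remark}

The next proof applies equally to smooth $K3$ surfaces, for which the result
is well known. We include them for use in Section~\ref{morphisms}.

\begin{theorem}\label{hilbert}
Let $W\subset\PP^N$ be a $K3$ carpet on $Y$ or a smooth $K3$ surface, and let
$\SJ$ be its ideal.
\begin{enumerate}
\item We have $H^1(\SN_W)=0$, so the Hilbert scheme is smooth at $[W]$.
\item If $W$ is a carpet, there is $\nu\in\Hom(\SJ/\SJ^2,\SO_W)$ such that, at
every point of $Y$, $\nu(x^2)$ is a unit, where $x$ is as
in~\eqref{coordinates}.
\end{enumerate}
\end{theorem}

\begin{proof}
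Break the conormal sequence into
\begin{gather}
0\to\SK\to\SJ/\SJ^2\to\SM\to0,\label{first}\\
0\to\SM\to\Omega_{\PP^N}|_W\to\Omega_W\to0.\label{second}
\end{gather}
We claim that
\begin{equation}\label{vanishing}
H^1(\SM)=0.
\end{equation}
We have $H^0(\Omega_W)=0$, $H^0(\SO_W)=\CC$ and $H^1(\SO_W(-1))=0$. For a smooth
$K3$ surface this is standard. For a carpet it follows from Lemma~\ref{local},
the sequence $0\to\omega_Y\to\SO_W\to\SO_Y\to0$, and Kodaira vanishing for
$\SO_Y(-1)$ and $\omega_Y(-1)$. The Euler sequence
\begin{equation*}
0\to\Omega_{\PP^N}|_W\to\SO_W(-1)^{\oplus N+1}\to\SO_W\to0
\end{equation*}
now shows that $H^1(\Omega_{\PP^N}|_W)$ is spanned by the restriction of the
hyperplane class in $H^1(\Omega_{\PP^N})$. The image of this class in
$H^1(\Omega_{W_{\mathrm{red}}})$ is an ample class on a smooth surface, so it
is not zero. Therefore $H^1(\Omega_{\PP^N}|_W)\to H^1(\Omega_W)$ is injective,
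and~\eqref{second} gives the claim.

(1) By Lemma~\ref{local}, $\SK$ is $\omega_Y$ or $0$, so $H^1(\SK)=0$. Then
\eqref{first} and~\eqref{vanishing} give $H^1(\SJ/\SJ^2)=0$. This space is dual
to $\Ext^1_W(\SJ/\SJ^2,\SO_W)=H^1(\SN_W)$.

(2) By duality, \eqref{vanishing} says that $\Ext^1_W(\SM,\SO_W)=0$. So,
by~\eqref{first}, the map $\SK\simeq\SE\hookrightarrow\SO_W$ given by
Lemma~\ref{local} extends to a homomorphism $\nu\colon\SJ/\SJ^2\to\SO_W$. At
each point $p$, the element $x\,\nu(x^2)=\nu(x^3)$ generates $\SE_p=(x)$. Hence
$\nu(x^2)$ is a unit.
\end{proof}

\section{Smoothing of projective $K3$ carpets}\label{smoothing}

We now deform the carpet in the direction $\nu$. This yields the main result,
which is~\cite[Theorem 3.5]{GGP08} when $N\le2g-1$.

\begin{theorem}\label{main}
Let $\WY\subset\PP^N$ be a $K3$ carpet on an Enriques surface $Y$ of sectional
genus $g$. There exist a smooth pointed affine curve $(T,0)$, a smooth
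projective family $\SX\to T$ of $K3$ surfaces, with $\SX$ irreducible, and a
$T$--morphism $\Phi\colon\SX\to\PP^N_T$ such that
\begin{enumerate}
\item $\SX_0=X$, $\Phi_0=\varphi$, and $\Phi_t$ is a closed immersion for
$t\neq0$;
\item the image $\SY$ of $\Phi$ is integral and flat over $T$, with
$\SY_t=\Phi_t(\SX_t)$ for $t\neq0$ and $\SY_0=\WY$; and
\item if $N\le2g-1$, then $\SY_t$ is non--degenerate for $t\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. The carpet is a double fiber.}
Take $\nu$ as in Theorem~\ref{hilbert}, (2). By Theorem~\ref{hilbert}, (1) and
Remark~\ref{standard}, there is a flat family $\SZ\subset\PP^N_S$ with
$\SZ_0=\WY$ which induces $\nu$ modulo $s^2$. So in the local ring of $\SZ$ at a
point $p\in Y$ we have relations
\begin{equation}\label{relations}
x^2=as,\qquad y_i=b_is\quad(1\le i\le N-3),
\end{equation}
where $a$ lifts $\nu(x^2)$ and is therefore a unit. By~\eqref{relations}, the
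ideal $(s,x,y_1,\dots,y_{N-3})$ of $Y$ in $\SZ$ is generated by $x$. By
flatness $s$ is not a zero divisor, so neither is $x$. Thus $Y$ is a Cartier
divisor on $\SZ$, the divisor of $s$ is $2Y$, and
$\SO_{\SZ}(-Y)|_Y=\SE$.

\medskip
\noindent\emph{Step 2. The square root of $s$.}
Let $T\to S$ be the double cover $\tau^2=s$. Then $T$ is a smooth irreducible
affine curve with a single point $0$ over $0\in S$, at which $\tau$ is a local
parameter. The family $\SY=\SZ\times_ST\subset\PP^N_T$ is flat over $T$, and
$\SY_0=\WY$. Consider the $\SO_{\SZ}$--algebras
\begin{equation*}
\SO_{\SY}=\SO_{\SZ}\oplus\SO_{\SZ}\,\tau
\ \subset\
\SA=\SO_{\SZ}\oplus\SO_{\SZ}(Y)\,\tau .
\end{equation*}
The rule $\tau^2=s$ does define a product on $\SA$, since
$s\,\SO_{\SZ}(2Y)=\SO_{\SZ}$. Let $\SX=\Spec\SA$ and let $\Phi$ be the
composition $\SX\to\SY\subset\PP^N_T$. Then $\Phi$ is finite, its
scheme--theoretic image is $\SY$, and $\SX\to\SY$ is an isomorphism over $T-0$.

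Near a point of $Y$ put $w=\tau/x$. By~\eqref{relations},
\begin{equation*}
\SA=\SO_{\SZ}[w]/(w^2-a^{-1}),\qquad \tau=xw,
\end{equation*}
and $w$ is a unit. So $\tau$ is not a zero divisor, and $\SX$ is flat over $T$.
Moreover $\SA/\tau\SA=\SO_Y[w]/(w^2-a^{-1})$, so $\Phi_0$ is an \'etale double
cover of $Y$. Globally its algebra is $\SO_Y\oplus\SE^{-1}$, and
$H^0(\SE^{-1})=H^0(\omega_Y)=0$, so the cover is connected. Hence it is the
universal cover, that is, $\SX_0=X$ and $\Phi_0=\varphi$.

The flat projective family $\SX\to T$ thus has a smooth $K3$ surface as its
central fiber. After shrinking $S$, and $T$ with it, the family is smooth, and
all its fibers are $K3$ surfaces since they are deformations of $X$. Then $\SX$
is smooth and connected, so $\SX$ and its image $\SY$ are integral. This proves
(1) and (2).

\medskip
\noindent\emph{Step 3. Non--degeneracy.}
Assume $N\le2g-1$. For $c\in S-0$, the fiber $\SZ_c$ is a $K3$ surface of
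degree $2\deg Y=4g-4$, so $h^0(\SO_{\SZ_c}(1))=2g\ge N+1$. Over $S-0$ the
direct image of $\SO_{\SZ}(1)$ is therefore a vector bundle with fibers
$H^0(\SO_{\SZ_c}(1))$. Fix $c\ne0$ and let $z_0,\dots,z_N$ be the coordinates
of $\PP^N$. Since $S$ is affine and $s(c)\neq0$, we can choose
$f_j\in H^0(\SO_{\SZ}(1))$ so that the sections $z_j+sf_j$ are linearly
independent on $\SZ_c$. They are then independent on all but finitely many
fibers. On $\SZ_0$ they define the given embedding of $\WY$, and being a closed
immersion is an open condition in proper families~\cite[4.6.7]{EGA}. So, after
shrinking $S$, they define a new embedding $\SZ\subset\PP^N_S$ with the same
central fiber and with all other fibers non--degenerate. Using this embedding
in Step 2 gives (3).
\end{proof}

In particular we obtain~\cite[Theorem 3.6]{GGP08}, and the total space of the
smoothing can be taken to be smooth.

\begin{corollary}\label{abstract.smoothing}
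Every projective $K3$ carpet on an Enriques surface is a fiber of a flat
projective morphism from a smooth irreducible threefold to a smooth affine
curve, all of whose other fibers are smooth $K3$ surfaces.
\end{corollary}

\begin{proof}
Embed the carpet in any projective space and take $\SZ\to S$ as above. The
threefold $\SZ$ is smooth and irreducible because its \'etale double cover
$\SX$ is.
\end{proof}

\section{Deformation of morphisms in an arbitrary direction}\label{morphisms}

For completeness we prove~\cite[Theorem 3.2]{GGP08}, whose statement involves
no carpet. We keep the strategy of the original proof, but derive the very
ampleness that it needs from adjunction. The reduction of this very ampleness
to the global generation of $\omega_Y(1)$ is also in~\cite[Section 3]{MR}.

\begin{theorem}\label{cover}
Let $\Delta=\Spec\CC[\epsilon]/(\epsilon^2)$ and let
$\wphi\colon\WX\to\PP^N_\Delta$ be a first--order deformation of $\varphi$.
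There exist a smooth projective family $\SX$ of $K3$ surfaces over a smooth
pointed affine curve $(T,0)$ and a $T$--morphism $\Phi\colon\SX\to\PP^N_T$ such
that $\Phi$ restricts to $\wphi$ over the first--order neighborhood of $0$, and
$\Phi_t$ is a closed immersion for $t\ne0$.
\end{theorem}

\begin{proof}
\emph{Step 1. The bundle $L=\varphi^*\SO_{\PP^N}(1)$ is very ample.}
Since $\varphi$ is unramified and $Y$ is embedded, we only need to separate the
two points of $X$ over a point $q\in Y$. A general hyperplane through $q$ cuts
$Y$ in a smooth connected curve $C$ of genus $g\ge2$. The bundle
$\omega_C=\omega_Y(1)|_C$ has no base points and $H^1(\omega_Y)=0$, so some
section of $\omega_Y(1)$ does not vanish at $q$. It is an anti--invariant
element of $H^0(L)=H^0(\SO_Y(1))\oplus H^0(\omega_Y(1))$. Its quotient by a
linear form not vanishing at $q$ takes opposite nonzero values at the two
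points.

\medskip
\noindent\emph{Step 2. Construction of $\Phi$.}
As $H^1(L)=0$, a basis of $H^0(L)$ lifts to $\WL=\wphi^*\SO(1)$ and embeds $\WX$
in $\PP^{2g-1}_\Delta$. By Theorem~\ref{hilbert}, (1) and
Remark~\ref{standard}, $\WX$ extends to a flat family
$\SX\subset\PP^{2g-1}_T$. After shrinking $T$, its fibers are smooth $K3$
surfaces. Let $\SL=\SO_{\SX}(1)$ and fix $c\in T-0$. The higher cohomology of
$\SL$ vanishes on the fibers and $T$ is affine, so by base change the
restriction
\begin{equation}\label{restriction}
H^0(\SL)\longrightarrow H^0(\WL)\oplus H^0(\SL_c)
\end{equation}
is surjective.

We have $N\ge5$. Indeed, by the double point
formula~\cite[Appendix A, 4.1.3]{Har77}, the degree $e$ of an Enriques surface
in $\PP^4$ would satisfy $e^2-10e+12=0$, which has no integer solution. Hence
$N+1$ general sections of $\SL_c$ embed $\SX_c$. By~\eqref{restriction}, there
are $N+1$ sections of $\SL$ which restrict to these on $\SX_c$ and to the
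sections defining $\wphi$ on $\WX$. After we remove from $T$ finitely many
points other than $0$ and $c$, they define a morphism $\Phi$ extending $\wphi$.
Since $\Phi_c$ is a closed immersion, so is $\Phi_t$ for all but finitely many
$t$. We remove the exceptions other than $0$.
\end{proof}

\end{document}
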